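# Direct transition from equilibrium to chaos of any dimension through a global bifurcation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a single global bifurcation can turn a stable equilibrium into a uniformly hyperbolic attractor of arbitrarily high dimension, with any prescribed number of positive Lyapunov exponents. No chaotic set precedes the attractor in its trapping region. The bifurcation is a saddle-node on a heteroclinic cycle, and it occurs in open sets of one-parameter families with a finite symmetry group. The return map converges to a map of a sphere, and every smooth symmetric sphere map can be obtained in this way. As an illustration, an explicit polynomial ring of $N$ cells acquires $N$ positive exponents at once.

## Introduction

The ways in which a dissipative flow acquires a low-dimensional strange attractor have long been classified [1]. Much less is known about how an attractor of dimension above three can appear without a low-dimensional one coming first. Pazó and Matías [2,3] found such a transition in a symmetric ring of three Lorenz oscillators. Their attractor has dimension close to four and one positive Lyapunov exponent (LE). Their explanation, a heteroclinic explosion followed by a boundary crisis, rests on simulations and a geometric model. Chaotic transients precede the attractor.

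The closest rigorous results are those of Shilnikov and Turaev [4,5]. They showed that the disappearance of a saddle-node periodic orbit can create a Smale–Williams attractor. This bifurcation has codimension one, but the attractor has topological dimension two and a single positive LE. They also obtained attractors of higher dimension from a saddle-node of a quasiperiodic torus in a prescribed normal form. That is a model situation, which arbitrarily small perturbations destroy. Other sudden transitions are known. Guckenheimer and Worfolk [6] found small-amplitude "instant chaos" at a symmetric local bifurcation in $\mathbb R^4$, and Glendinning [7] obtained attractors of any dimension in nonsmooth maps.

These works leave a natural question. Can one persistent bifurcation of a smooth flow lead from simple dynamics to a chaotic attractor of arbitrarily high dimension? Shilnikov asked, in the same spirit, which other hyperbolic attractors can be born from Morse–Smale systems [5].

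We answer the first question affirmatively for flows with a finite symmetry group. In that class, every hyperbolic attractor of a diffeomorphism can be born directly from an equilibrium. We borrow from [4] the idea of taking a singular limit of the return map. Symmetric cycles with continua of connections were studied by Ashwin and Chossat [8], and planar loops between a saddle and a saddle-node in [9]. Our example uses the transfer of phases between alternately excited modes, as in the oscillators of Kuznetsov and Pikovsky [10].

## System and overall picture

Consider a ring of $N\ge2$ cells, each with two complex amplitudes, coupled to one real variable:

$$
\begin{aligned}
\dot x&=(\mu+x^2)(1-x)-\rho,\qquad \rho=\tfrac1N\textstyle\sum_j|a_j|^2,\\
\dot a_j&=(4x-2)a_j+\varepsilon b_j,\\
\dot b_j&=-b_j+a_ja_{j-1}^3\,\bigl(6\rho-|a_j|^2-3|a_{j-1}|^2\bigr).
\end{aligned}\tag{1}
$$

Indices are taken modulo $N$. The equations commute with the cyclic shift, with complex conjugation, and with the rotation of any one cell by $2\pi/3$.

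For $\mu<0$ the $x$-axis carries a sink and a nearby saddle, which merge at $\mu=0$. For $\mu>0$ an orbit drifts past their remnant while its amplitudes become exponentially small. It then reaches the saddle $x=1$, where the amplitudes grow again, and returns in a burst. Symmetry makes all the leading modes decay at one rate and grow at one rate. The pattern of one burst therefore survives the long quiet phase and determines the next burst.

Throughout, families of vector fields are $C^\infty$ and equivariant. They carry the topology of convergence of all derivatives on compact sets. For a perturbed family, $\mu$ is measured from its own saddle-node value. We write $D_1$ for the information dimension of the natural (SRB) measure.

**Theorem 1.** *Fix $N\ge2$ and $\delta>0$. For every sufficiently small $\varepsilon>0$, system (1) has a trapping region $U$ with the following properties for all small $|\mu|$.*

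1. *For $\mu<0$, every orbit in $U$ converges to one of three hyperbolic equilibria, and almost every orbit converges to the sink.*
2. *For $\mu>0$, $U$ contains a transitive uniformly hyperbolic attractor, the suspension of an $N$-dimensional solenoid. It has exactly $N$ positive LEs and $D_1\ge N+1$. Its basin contains an open set independent of $\mu$.*
3. *The positive LEs are*
$$
\lambda_j=\frac{2\sqrt\mu}{3\pi}\Bigl(\log\bigl|1+3e^{2\pi ij/N}\bigr|+\delta_j\Bigr),\qquad|\delta_j|<\delta .\tag{2}
$$

*Statements 1 and 2 also hold for all nearby families.*

The same bifurcation can produce any prescribed dynamics and make it attract almost every orbit in $U$. A representation is *absolutely irreducible* if the only linear maps commuting with it are real scalars.

**Theorem 2.** *Let $g$ be a smooth diffeomorphism of a closed connected $n$-manifold $M$, and let $\delta>0$. Let a finite group $G$ act faithfully and absolutely irreducibly on a space $V$ of dimension $k\ge2n+3$. There is a nonempty open set of families on $\mathbb R\oplus V\oplus V$, containing polynomial families, with a trapping region $U$ such that, for all small $|\mu|$:*

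1. *for $\mu<0$, statement 1 of Theorem 1 holds;*
2. *for $\mu>0$, almost every orbit in $U$ converges to one of $|G|$ symmetry-related invariant manifolds, each the suspension of a $C^2$ diffeomorphism of $M$ that is $\delta$-close to $g$ in $C^1$.*

Hyperbolic attractors are structurally stable, so every hyperbolic attractor of $g$ is born at $\mu=0$. Taking $M$ to be a torus gives the following.

**Corollary.** *Let $1\le\ell<n$, $k\ge2n+3$ and $\delta>0$. The open set can be chosen so that the manifolds in Theorem 2 are transitive Anosov attractors of dimension $n+1$, with exactly $\ell$ positive LEs and $D_1>n+1-\delta$.*

For example, the permutation group $S_N$ acts absolutely irreducibly on the vectors of $\mathbb R^N$ with zero sum. Adding one contracting invariant variable to the construction turns the phase space into $(\mathbb R^2)^N$. Thus $N\ge8$ identical two-dimensional units, with symmetric but not necessarily pairwise coupling, can jump from a synchronous equilibrium to chaos of dimension $\lfloor N/2\rfloor-1$.

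## Theoretical analysis

### The cycle and its sphere map

Let a finite group $G$ act orthogonally, with fixed subspace $F$ and orthogonal complement $E$. Write points as $(x,y)\in F\oplus E$. Since $F$ is invariant, a family $X_\mu$ has $\dot y=B(x,y,\mu)y$ with $B$ smooth. The matrix $B(x,0,\mu)$ commutes with $G$. We make four assumptions on $X_0$.

- **(H1)** A point $P\in F$ is a saddle-node with centre direction in $F$ and all other eigenvalues in the left half-plane. It unfolds as $\dot\xi=\mu+\xi^2+\cdots$, after scaling $\mu$.
- **(H2)** A point $Q\in F$ is a hyperbolic equilibrium. Its unstable space $V\subset E$ is absolutely irreducible, with eigenvalue $\lambda>0$.
- **(H3)** The outgoing separatrix $\Gamma\subset F$ of $P$ tends to $Q$. Every orbit of $W^u(Q)\setminus\{Q\}$ tends to $P$ and lies outside the strong stable manifold of $P$.
- **(H4)** The matrix $B(P,0,0)$ has a unique eigenvalue $-c$ of largest real part. This eigenvalue is real and its generalized eigenspace $V'$ is absolutely irreducible. Along $\Gamma$, the equation $\dot y=B(\Gamma(t),0,0)y$ has a solution that is tangent to $V'$ as $t\to-\infty$ and unbounded as $t\to+\infty$.

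These conditions are open among families. The saddle-node persists at a nearby parameter value, and $Q$ is a sink within $F$. The orbits of $W^u(Q)$ form a compact set and enter an open region attracted to $P$. Irreducible eigenspaces cannot split, and the last condition in (H4) is the nonvanishing of a linear map defined below.

Let $S$ and $S'$ be the unit spheres of $V$ and $V'$. The flow on $W^u(Q)$ has linear part $\lambda I$, so it is smoothly linearizable. Its orbits are therefore labelled by their initial directions $\omega\in S$. Choose a small symmetric section $\Sigma\cong S\times\mathbb D$ near $Q$, with coordinates $(\omega,\zeta)$, such that the orbit $\omega$ crosses it at $(\omega,0)$.

Follow the $X_0$-orbit of $p\in\Sigma$ towards $P$. If $y/|y|$ converges to a point of $S'$, call that point $\varphi(p)$.

The solutions along $\Gamma$ that are tangent to $V'$ at $-\infty$ form a copy of $V'$, as shown in Step 1 below. Since $\Gamma$ approaches $Q$ exponentially, the limit $\lim_{t\to\infty}e^{-\lambda t}y(t)\in V$ exists. By (H4) it defines a nonzero equivariant linear map $V'\to V$. By Schur's lemma this map is a positive multiple of an isometry $\iota$. Define

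$$
\Pi_0(p)=(\iota\varphi(p),0),\qquad f(\omega)=\iota\varphi(\omega,0).
$$

We call $f$ the *sphere map* and denote its domain by $\Omega\subset S$.

**Theorem 3.** *Assume (H1)–(H4). The cycle $\mathcal C=\{P\}\cup\Gamma\cup W^u(Q)$ has arbitrarily small trapping neighbourhoods $U$ such that the following holds for nearby families and small $|\mu|$.*

1. *For $\mu<0$, statement 1 of Theorem 1 holds.*
2. *For $\mu>0$, every orbit in $U$ converges to the saddle or crosses $\Sigma$.*
3. *If $K\subset\Omega$ is compact, the return map $\Pi_\mu$ is defined for $\mu>0$ on a fixed neighbourhood of $K\times\{0\}$. It converges there to $\Pi_0$ in $C^1$, as $\mu\downarrow0$ and the family tends to $X$.*

*The return time is of order $\mu^{-1/2}$. For $X$ itself it equals, uniformly on that neighbourhood,*

$$
\tau=(1+c/\lambda)\,\pi\mu^{-1/2}\,(1+o(1)).\tag{3}
$$

No resonance or spectral-gap conditions beyond (H1)–(H4) are needed. Both long passages are controlled by one estimate.

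**Lemma.** *Consider $\dot z=Z(t,\theta,z)$, $\dot\theta=\Theta(t,\theta,z)$ on $[t_0,t_1]$, with $z$ confined to a ball about $0$. Assume that:*

- *the derivatives of $Z,\Theta$ in $(\theta,z)$ up to order three are bounded;*
- *the symmetric part of $\partial_zZ$ is at most $-2\kappa<0$;*
- *at $z=0$, the functions $Z,\Theta$ and their first two $\theta$-derivatives are $O(e(t))$, where $e\equiv0$ or $e(t)=\exp(t-t_1)$.*

*Put $\mathcal E(t)=\exp(-\kappa(t-t_0))+e(t)$. Then $\dot\theta$, $z$, and the first two derivatives of $z$ with respect to the initial data are $O(\mathcal E)$. The first two derivatives of $\theta$ with respect to the initial data are $O(1)$. The constants do not depend on $t_1-t_0$.*

*Proof.* From $\frac{d}{dt}|z|\le-2\kappa|z|+Ce(t)$ we get $z=O(\mathcal E)$. By the mean value theorem, $Z$, $\Theta$ and their pure $\theta$-derivatives of order at most two are then $O(\mathcal E)$ along the solution. A derivative $(z_j,\theta_j)$ of order $j=1,2$ satisfies

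$$
\dot z_j=(\partial_zZ)z_j+O(\mathcal E)(1+|\theta_j|),\qquad
\dot\theta_j=O(|z_j|)+O(\mathcal E)(1+|\theta_j|).
$$

For $j=2$ this uses the conclusion for $j=1$, since each extra term contains a factor $z_1$ or a pure $\theta$-derivative of $Z$ or $\Theta$. For large $C_1$, the quantity $J=1+|\theta_j|+C_1|z_j|$ obeys $\dot J\le C\mathcal EJ$. The integral of $\mathcal E$ is uniformly bounded, so $J$ is bounded. The first equation then gives $z_j=O(\mathcal E)$. ∎

### Proof of Theorem 3

The constructions below use finitely many derivatives, and their bounds are uniform over nearby families. We apply the Lemma with $\omega$ among the $\theta$-variables, extending functions off the sphere by homogeneity of degree zero.

*Step 1: passage near $P$.* By the reduction theorem [11], there is a function $\xi(x,y,\mu)$ near $P$, of any prescribed finite smoothness, that obeys a closed equation

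$$\dot\xi=q(\xi,\mu)=\mu+\xi^2+\cdots .$$

Its level sets are the strong stable leaves.

Split $y=(v,w)$, with $v\in V'$ and $w$ in the complementary spectral subspace. Under the linearized flow along $F$, an equivariant graph $w=Lv$ evolves by

$$\dot L=B_{21}+B_{22}L-LB_{11}-LB_{12}L.$$

At $P$ the linear part is $L\mapsto(B_{22}+c)L$, which is stable by (H4). The system for $(x,L,\mu)$ therefore has a centre manifold $x=x_c(\xi,\mu)$, $L=L(\xi,\mu)$, with $L(0,0)=0$. On this invariant family of graphs,

$$\dot v=(B_{11}+B_{12}L)v=\gamma(\xi,\mu)v,\qquad\gamma(0,0)=-c .$$

The coefficient $\gamma$ is a scalar because the matrix commutes with $G$. This is the essential use of irreducibility.

Let $u$ be the stable component of $x-x_c$, and put

$$v=r\omega,\qquad w=r(L\omega+\eta),\qquad z=(r,u,\eta),\qquad\omega\in S'.$$

The equations extend regularly to $r=0$, because $\dot y=By$. The quantities $\dot z$, $\dot\omega$ and $\frac d{dt}\log r-\gamma$ all vanish at $z=0$.

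At $z=0$, $\xi=\mu=0$, the matrix $\partial_z\dot z$ is block triangular. Its diagonal blocks are $-c$, the stable part of $DX_0(P)|_F$, and $B_{22}+c$. They are stable and independent of $\omega$. In a suitable fixed inner product, the contraction hypothesis of the Lemma therefore holds on a small ball $|z|\le r_0$, for small $|\xi|$ and $|\mu|$. This ball is forward invariant. The Lemma applies with $e\equiv0$ and $\theta=(\omega,\ \log r-\int\gamma\,dt)$.

The contraction also shows that a variational solution along $\Gamma$ that is tangent to $V'$ at $-\infty$ has $\eta\equiv0$. These solutions thus form the copy of $V'$ used to define $\iota$.

At $\mu=0$, an orbit entering the ball with $\xi<0$ has $z\to0$ and $\dot\omega=O(e^{-\kappa t})$. Hence $\varphi$ is defined on an open set. The uniform $C^2$ bounds and this tail estimate show that $\varphi$ is $C^1$ and depends continuously in $C^1$ on the family. This conclusion does not use the last sentence of (H4).

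By compactness, there is $\xi_0>0$ such that all orbits from a neighbourhood of $K\times\{0\}$ reach $\xi=-\xi_0$ in bounded time, with $|z|<r_0$. For $\mu>0$ they all cross to $\xi=\xi_0$ in the same time

$$T=\int_{-\xi_0}^{\xi_0}\frac{d\xi}{q}=\pi\mu^{-1/2}(1+o(1)).$$

All but a bounded part of this time is spent in any given neighbourhood of $\xi=0$. Hence

$$I:=\int_0^T\gamma\,dt=-cT(1+o(1)).$$

At the exit, the Lemma shows that $\omega$, $z$ and $\log r-I$ are bounded in $C^2$ as functions of $p$, and that $z\to0$. Moreover $\omega\to\varphi(p)$ uniformly. Indeed, on a fixed time interval the orbit converges to the $X_0$-orbit, and afterwards $\omega$ changes by an exponentially small amount.

*Step 2: motion along $\Gamma$.* In the variables $(x,\ y/|y|,\ \log|y|)$, the vector field has bounded derivatives for bounded $x$ and $|y|\le1$. Flowing for a fixed time therefore preserves the $C^2$ bounds. As $\mu\downarrow0$, the direction $y/|y|$ converges to that of a variational solution along $\Gamma$. If the fixed time is large, the orbit arrives near $Q$ with direction close to $\iota\varphi(p)$.

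*Step 3: passage near $Q$.* Now split $y=(v,w)$ into unstable and stable components at the continuation $Q_\mu$, identifying its unstable space with $V$. Put

$$v=e^s\omega,\qquad w=e^s\eta,\qquad u=x-Q_\mu,\qquad z=(u,\eta).$$

The unstable block is a scalar $\lambda_\mu$, so

$$\dot s=\lambda_\mu+O(|u|+e^s),\qquad\dot\omega=O(|u|+e^s).$$

At $z=0$ we have $\dot z=O(e^s)$. At $z=0$, $e^s=0$, the matrix $\partial_z\dot z$ is block triangular with stable diagonal blocks $DX_\mu(Q_\mu)|_F$ and $B_{22}-\lambda_\mu$.

Take $s$ as the new time. A small ball in $z$ is forward invariant up to a sufficiently negative fixed level $s_1$, and the Lemma applies with $e(s)=e^{s-s_1}$.

Orbits enter this ball with $s=I+O(1)$. A further bounded time brings them all to a common level $s_0=I+C$, preserving the $C^2$ bounds. The Lemma then gives $C^2$ bounds at $s=s_1$, and another bounded time takes the orbits to $\Sigma$. Thus $\Pi_\mu$ is uniformly bounded in $C^2$.

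To identify its limit, take sequences $\mu\downarrow0$ and $p_\mu\to p$, with the families tending to $X$. Fix a large $R$. By Step 2, every limit of $\omega(s_0+R)$ is within $o_R(1)$ of $\iota\varphi(p)$, where $o_R(1)\to0$ as $R\to\infty$. By the Lemma, $\omega$ changes by $O(e^{-\kappa R}+e^{-R})$ between $s_0+R$ and $s_1-R$.

On bounded $s$-intervals, a subsequence of the solutions converges to a solution of $X_0$. This solution is defined for all $s\le s_1$ and has $z=O(e^s)$, so it lies in $W^u(Q)$. By the preceding estimates it leaves $Q$ in the direction $\iota\varphi(p)$. Hence $\Pi_\mu\to\Pi_0$ uniformly. The $C^2$ bound upgrades this to convergence in $C^1$.

The passage near $Q$ lasts $-I/\lambda_\mu+O(1)$. Adding $T$ gives (3).

*Step 4: the trapping region.* Take $\mu=0$ and an orbit starting close to $\mathcal C$. Near $P$, it converges to $P$ if $\xi\le0$, and leaves close to $\Gamma$ if $\xi>0$. Near $Q$, it converges to $Q$ or leaves close to $W^u(Q)$. In the latter case, (H3) and compactness take it into the region $\xi<0$ near $P$.

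The orbit therefore stays close to $\mathcal C$ and converges to $P$ or $Q$. So $\mathcal C$ is asymptotically stable and has arbitrarily small trapping neighbourhoods $U$, which persist under perturbation.

For small $U$ and a nearby vector field, the same description shows that every orbit in $U$ converges to an equilibrium or crosses $\Sigma$. If $\mu<0$, an orbit crossing $\Sigma$ arrives near $P$ to the left of both zeros of $q$, and so converges to the sink. The stable manifolds of the two saddles have measure zero. If $\mu>0$, the only equilibrium in $U$ is $Q_\mu$. ∎

### Every sphere map occurs

On $\mathbb R\oplus V\oplus V$ consider

$$
\dot x=(\mu+x^2)(1-x)-\rho,\qquad\dot a=(4x-2)a+h(x,\rho)\,b,\qquad\dot b=-b+\Phi(a),\tag{4}
$$

where $\rho=|a|^2$ and $\Phi(a)=O(|a|^2)$ is equivariant. Conditions (H1), (H2) and the spectral part of (H4) hold with $P$ at $x=0$, $Q$ at $x=1$, $c=1$ and $\lambda=2$. The separatrix $\Gamma$ is the segment between them.

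First let $h=0$ and $\mu=0$. Then $(x,\rho)$ obeys a closed planar system with $\dot\rho=(8x-4)\rho$. For $\Delta=\rho-\frac92x(1-x)$, direct substitution gives

$$
\dot\Delta=(\tfrac12-x)\Delta+9x(1-x)(x-\tfrac12)^2,\qquad
\dot x=-\Delta-x(1-x)(\tfrac92-x).
$$

The unstable separatrix of $Q$ starts tangent to $\rho=5(1-x)$, so $\Delta>0$ initially. While $0\le x<1$, the function $\Delta$ stays positive and $x$ decreases. Once $x\le\frac12$, $\Delta$ increases. The separatrix therefore crosses $x=0$ in finite time.

It cannot return, because $\dot x=-\rho<0$ at $x=0$. In $x<0$ we have $\dot\rho\le-4\rho$, and the orbit converges to $P$. The planar strong stable separatrix is tangent to $\rho=4x$ and lies in $x>0$, so our orbit avoids it. Along $W^u(Q)$,

$$a=\sqrt{\rho(t)}\,\omega,\qquad b=e^{-t}\int_{-\infty}^te^s\,\Phi\bigl(\sqrt{\rho(s)}\,\omega\bigr)\,ds .$$

This proves (H3). Since $a=O(e^{-2t})$, the value $\varphi(\omega,0)$ is the direction of

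$$
\int_{-\infty}^{\infty}e^s\,\Phi\bigl(\sqrt{\rho(s)}\,\omega\bigr)\,ds\tag{5}
$$

whenever this vector is nonzero.

Next let $h\ge0$ be positive somewhere on $\Gamma$. The variational solutions tangent to $V'$ are

$$b=e^{-t}b_0,\qquad a=b_0\int_{-\infty}^t\exp\Bigl(\int_s^t(4x-2)\,dt'\Bigr)\,h\,e^{-s}\,ds .$$

The integral is positive for large $t$ and grows like $e^{2t}$. Thus (H4) holds, and $\iota$ sends a vector of $V'$ to a positive multiple of its $b$-component.

Now let $f:S\to S$ be any smooth equivariant map. Choose $h$ to be a bump near $(x,\rho)=(\frac12,0)$, supported away from the planar separatrix of $Q$. It does not affect $W^u(Q)$. Choose

$$\Phi(a)=\chi(|a|)\,f(a/|a|),$$

where $\chi\ge0$ vanishes near zero and is positive at some value of $|a|$ attained on that separatrix. By (5), the sphere map of (4) is exactly $f$.

### Proof of Theorem 2

We build a sphere diffeomorphism that attracts a tube to a copy of $M$ and expands volume at every point not mapped into that tube.

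Choose a ball in $S$ whose $G$-translates are disjoint, and an embedding $i$ of $M$ in it. Since $\dim S\ge2n+2$, the embeddings $i$ and $i\circ g$ are isotopic in the ball [12]. Isotopy extension gives a diffeomorphism $\psi$, supported in the ball, with $\psi\circ i=i\circ g$. Extend $\psi$ equivariantly, and put $\widetilde M=G\cdot i(M)$.

Let $d$ be the distance to $\widetilde M$, let $m\ge2$ be its codimension, and let $\mathcal T=\{d<d_0\}$ be a thin tube. On a neighbourhood of $\overline{\mathcal T}$ define $Y=-\beta(d)\nabla d$. Here $\beta(d)>0$ for $d>0$, with $\beta=d$ near $0$ and $\beta=d^{-m}$ near $d_0$. Since $\nabla^2d=(m-1)/d+O(1)$, near $\partial\mathcal T$ we have

$$\operatorname{div}Y=d^{-m-1}(1+O(d))>0.$$

Extend $Y$ smoothly to $S$. The integral of its divergence over $S\setminus\mathcal T$ is the flux into $\mathcal T$, which is positive. So there is a positive function $\sigma$ on $S\setminus\mathcal T$ that has the same integral and equals $\operatorname{div}Y$ near the boundary.

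The function $\sigma-\operatorname{div}Y$ has zero integral and compact support in the connected manifold $S\setminus\overline{\mathcal T}$. It is therefore the divergence of a vector field compactly supported there. Add that field to $Y$ and average over $G$. The resulting field is unchanged on $\mathcal T$ and has divergence at least $\sigma_0>0$ outside $\mathcal T$.

Let $Y^t$ be its flow and put $f=\psi\circ Y^t$, with $t$ large. This diffeomorphism has two properties.

*(i)* It acts as $g$ on each copy of $M$, maps $\overline{\mathcal T}$ into $\{d<d_0/2\}$, and satisfies $d\circ f\le Ce^{-t}d$ on $\overline{\mathcal T}$.

*(ii)* At each $\omega$, either $d(f(\omega))<d_0/2$ or $|\det Df(\omega)|\ge4$. Indeed, there is a fixed time $t_*$ after which an orbit of $Y$ starting in $\mathcal T$ is mapped by $\psi$ into $\{d<d_0/2\}$. If the first alternative fails, the $Y$-orbit of $\omega$ stays outside $\mathcal T$ during $[0,t-t_*]$. The Jacobian is then at least $C^{-1}e^{\sigma_0(t-t_*)}$.

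Realize $f$ by (4), take $\mathbb D$ small, and apply Theorem 3 with $K=S$. By (i), $\widetilde M\times\{0\}$ is a normally attracting invariant manifold of $\Pi_0$. For large $t$ its normal contraction dominates the tangential rates to order two.

Such a manifold persists under $C^1$ perturbations, even when the map is noninvertible off the manifold [13]. Its continuation is $C^1$-close to it, and is $C^2$ because $\Pi_\mu$ is smooth. We obtain $|G|$ invariant manifolds with return maps close to $g$. Together they attract all of $\mathcal T\times\mathbb D$.

It remains to show that almost every orbit enters this set. The map $\Pi_\mu$ sends graphs over $S$ of small height and slope to graphs of the same kind. On each such graph it induces a diffeomorphism of $S$ that is $C^1$-close to $f$.

Fix $\zeta$, and let $\mathcal N_\zeta$ be the set of $\omega$ whose orbits from $(\omega,\zeta)$ never enter $\mathcal T\times\mathbb D$. By (ii), the diffeomorphism of $S$ induced by $j$ returns has Jacobian at least $2^j$ on $\mathcal N_\zeta$. Hence

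$$\operatorname{vol}\mathcal N_\zeta\le2^{-j}\operatorname{vol}S\qquad\text{for all }j.$$

By Fubini's theorem the exceptional set in $\Sigma$ has measure zero. Statement 2 of Theorem 3, with $U$ small, transfers this conclusion to $U$.

All these conclusions hold on a neighbourhood of the family. Polynomial approximation followed by averaging over $G$ shows that this neighbourhood contains polynomial families. ∎

### The attractor of the ring

System (1) has the form (4), with $V=\mathbb C^N$, $|a|^2=\rho$, $h=\varepsilon$, and $\Phi$ homogeneous of degree six.

Its symmetry group acts absolutely irreducibly on $V$. A real linear map commuting with the cell rotations acts on each cell as a complex scalar. The shift makes these scalars equal, and conjugation makes them real.

Condition (H3) holds at $\varepsilon=0$ and is open. So (H1)–(H4) hold for small $\varepsilon>0$. By Step 1, as $\varepsilon\downarrow0$ the limit return map converges in $C^1$, locally where $\Phi\ne0$, to a map $\Pi_*$ with values in $\{\zeta=0\}$. By (5),

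$$\Pi_*(\omega,0)=\bigl(\Phi(\omega)/|\Phi(\omega)|,\,0\bigr).$$

Write $\omega_j=e^{\alpha_j+i\theta_j}$. Near the torus $\alpha=0$,

$$
\arg\Phi_j=\theta_j+3\theta_{j-1},
$$
$$
\log|\Phi_j|=\alpha_j+3\alpha_{j-1}+\log\bigl(6-e^{2\alpha_j}-3e^{2\alpha_{j-1}}\bigr)=\log2+O(|\alpha|^2).
$$

The torus $\{\alpha=0,\ \zeta=0\}$ is therefore invariant under $\Pi_*$, and the derivative induced on its normal directions is nilpotent. On the torus the map is the linear endomorphism $(A\theta)_j=\theta_j+3\theta_{j-1}$. Its eigenvalues $1+3e^{2\pi ij/N}$ have modulus at least two. So the torus is an attracting hyperbolic set of $\Pi_*$, with $N$ unstable directions.

We use the persistence theorem for possibly noninvertible maps [14]. It states that a locally maximal compact hyperbolic set continues, under $C^1$ perturbation, to a hyperbolic set with the same unstable dimension and a conjugate space of full orbits.

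Choose first $\varepsilon$ and then $\mu>0$ small. Then $\Pi_\mu$ is $C^1$-close to $\Pi_*$ on a fixed trapping neighbourhood of the torus. Since $\Pi_\mu$ is injective, its attractor there is conjugate to the inverse limit of $A$. This is a transitive $N$-dimensional solenoid. The same argument applies to nearby families.

Together with Theorem 3, this proves Theorem 1 apart from formula (2) and the bound on $D_1$.

## Lyapunov spectrum

Each transitive hyperbolic attractor above has a unique SRB measure, absolutely continuous along unstable manifolds [15]. We use two results on an ergodic measure of a $C^2$ diffeomorphism with entropy $H$, exponents $\chi_i$ and multiplicities $m_i$.

Ledrappier and Young [16] proved that there are partial dimensions $0\le\gamma_i\le m_i$ with

$$
H=\sum_{\chi_i>0}\gamma_i\chi_i=\sum_{\chi_i<0}\gamma_i|\chi_i| .\tag{6}
$$

The upper pointwise dimension is at most $\sum\gamma_i$ plus the multiplicity of the zero exponent. For an SRB measure, $\gamma_i=m_i$ whenever $\chi_i>0$. Barreira, Pesin and Schmeling [17] proved that if no exponent vanishes, the pointwise dimension exists and equals $\sum\gamma_i$. It then coincides with $D_1$. Suspension adds one to the dimension and divides the exponents by the mean return time.

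*Completion of Theorem 1.* The unstable partial dimensions sum to $N$, so $D_1\ge N+1$.

In the coordinates $\theta$, the derivative of $\Pi_\mu$ along its unstable bundle is uniformly close to $A$. The splitting of $A$ by moduli of eigenvalues is dominated, so it persists. On each part the growth rate stays close to the corresponding modulus. The positive exponents of $\Pi_\mu$ are therefore arbitrarily close to $\log|1+3e^{2\pi ij/N}|$. By (3), the return time is asymptotic to $3\pi/(2\sqrt\mu)$. This gives (2). ∎

*Proof of the Corollary.* By Rouché's theorem, the polynomial $z^n-3z^{n-\ell}+1$ has exactly $\ell$ roots outside the unit circle and none on it. Its companion matrix defines an Anosov automorphism $g$ of $\mathbb T^n$. Apply Theorem 2.

The return map $g_\mu$ on each invariant torus is a transitive Anosov diffeomorphism with $\ell$ unstable directions. The normal exponents are negative. For the SRB measure $\nu$ of $g_\mu$, equation (6) gives

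$$\sum_{\chi_i<0}(m_i-\gamma_i)|\chi_i|=-\int\log|\det Dg_\mu|\,d\nu .$$

Since $|\det Dg|=1$, the right side is arbitrarily small when $g_\mu$ is $C^1$-close to $g$. The numbers $|\chi_i|$ stay bounded away from zero. Thus $\sum\gamma_i>n-\delta$, and the flow has $D_1>n+1-\delta$. ∎

In both constructions, a whole group of LEs tends to zero like $\sqrt\mu$. A simultaneous collapse of exponents is unavoidable, as the following consequence of known entropy results shows.

**Proposition.** *Let a $C^\infty$ family, symmetric or not, have a compact trapping region on which $X_0$ has zero topological entropy. Let $\nu_\mu$ be ergodic measures in that region. For fixed $\delta>0$, let $n_\delta(\mu)$ count the LEs of $\nu_\mu$ in $[-\delta,\delta]$. Then the upper pointwise dimension of $\nu_\mu$ is at most $n_\delta(\mu)+o(1)$ as $\mu\to0$.*

*Proof.* Cut the vector fields off in a collar of the boundary. This adds only fixed points to the recurrent set, and gives flows on a compact manifold. Topological entropy is upper semicontinuous in the $C^\infty$ topology [18], so the entropy $H_\mu$ of $\nu_\mu$ tends to zero. Apply (6) to an ergodic time map. The partial dimensions belonging to LEs outside $[-\delta,\delta]$ sum to at most $2H_\mu/\delta$. The remaining directions contribute at most $n_\delta(\mu)$. ∎

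Any smooth transition from zero entropy to dimension at least $d$ therefore needs at least $d$ exponents that vanish in the limit. In our route, symmetry provides them with a single control parameter.

## Further remarks and conclusions

Pazó and Matías asked for a route that is not a low-dimensional one with an added oscillation [2]. The attractors of Theorem 1 and the Corollary meet this requirement, since their only zero LE is that of the flow direction. The case $\ell=1$ gives their type of attractor, chaotic but not hyperchaotic, in every dimension. In that case the torus automorphism does not split into smaller ones either. Every nonconstant integer factor of its characteristic polynomial needs a root outside the unit circle, and only one such root exists.

The results have definite limits. They concern the trapping region $U$ and perturbations that preserve the symmetry. For fixed $\mu>0$ the hyperbolic attractors survive all sufficiently small perturbations, but we do not claim that their sudden onset survives symmetry breaking. The symmetry group grows with the desired dimension. In the explicit ring we have neither estimated the admissible $\varepsilon$ and $\mu$ nor excluded coexisting attractors, whereas the families of the Corollary have no other basin of positive volume in $U$. Finally, our mechanism differs from the one proposed for the three Lorenz oscillators, and we do not prove that scenario.

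In summary, a saddle-node on a symmetric heteroclinic cycle gives a codimension-one route from equilibrium to robust chaos of any dimension. It involves no intermediate tori, chaotic transients or low-dimensional strange attractors. Its observable signature is a train of bursts of finite amplitude, separated by times of order $\mu^{-1/2}$, whose successive patterns obey a map independent of $\mu$ at leading order.
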